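\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}

\title{The conjugacy problem in central extensions of metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{conjugacy problem, centre-by-metabelian groups, varieties of groups, K\"ahler differentials, Hilbert's tenth problem.}
\subjclass[2020]{20F10, 20F16, 20E10, 13N05, 03D35}

\begin{document}

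\begin{abstract}
Let $\V_c$ be the variety of groups whose second derived subgroup lies in the $c$-th term of the upper central series. Noskov solved the conjugacy problem in $\V_0$, the variety of metabelian groups. We prove that the conjugacy problem is solvable in $\V_c$ if and only if $c\leq 1$. For the variety $\V_1$ of centre-by-metabelian groups we give one algorithm that decides simultaneous conjugacy in all groups finitely presented in the variety. For every $c\geq 2$ we construct a residually finite group, finitely presented in $\V_c$, with solvable word problem and a non-recursive conjugacy class. The construction encodes Hilbert's tenth problem by elements with vanishing differential in a non-reduced commutative ring.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction and motivation}

\subsection{Motivation}
A group is \emph{finitely presented in a variety} $\V$ if it is the quotient of a free group of finite rank of $\V$ by the normal closure of a finite set. A decision problem is \emph{solvable in} $\V$ if it is solvable in each such group.

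For varieties of solvable groups, much is known about where the word problem stops being solvable; see the survey \cite{KS}. Finitely generated metabelian groups are finitely presented in their variety and residually finite, by theorems of P.~Hall \cite{hall54,hall59}, so their word problem is solvable. Kharlampovich \cite{kh87} solved the word problem in the subvarieties of $\mathfrak{N}_2\mathfrak{A}$, the variety of groups whose derived subgroup is nilpotent of class at most two. She also constructed a finitely presented solvable group of derived length three with unsolvable word problem \cite{kh81}.

The conjugacy problem is harder already for metabelian groups, where it was solved by Noskov \cite{noskov}. His method was developed further by Baumslag, Cannonito and Robinson \cite{BCR}. This paper determines how far Noskov's theorem survives central extensions.

\subsection{Central extensions of metabelian groups}
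Write $Z_c(G)$ for the $c$-th term of the upper central series of $G$, and let $\V_c$ be the variety of groups with $G''\leq Z_c(G)$. Thus $\V_0$ consists of the metabelian groups, and $\V_{c+1}$ consists of the central extensions of groups in $\V_c$. The groups in $\V_1$ are called \emph{centre-by-metabelian}.

The finiteness properties of metabelian groups fail in $\V_1$. Hall \cite{hall54} found uncountably many two-generator centre-by-metabelian groups, so some of them have unsolvable word problem. In the non-abelian free groups of $\V_1$ the centre is not finitely generated; for its structure see C.~K.~Gupta \cite{gupta} and Kuz'min \cite{kuzmin}. Conjugacy in these free groups was studied by Gupta, Herfort and Levin \cite{GHL}. To our knowledge, the conjugacy problem for arbitrary groups finitely presented in $\V_c$ has not been settled for any $c\geq1$.

\subsection{Statement of results}
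Section \ref{sec:positive} is devoted to the case $c=1$.

\begin{theorem}\label{thm:positive}
There is an algorithm with the following input and output. The input is a finite presentation in $\V_1$ of a group $G$, together with words $g_1,\dots,g_r,h_1,\dots,h_r$ in the generators. The output says whether some $x\in G$ satisfies $xg_ix^{-1}=h_i$ for all $i$.
\end{theorem}

The theorem applies in particular to centre-by-metabelian groups that are finitely presented in the usual sense. Taking the $g_i$ to be the generators gives the following.

\begin{corollary}
If $G$ is finitely presented in $\V_1$, then one can decide whether an automorphism of $G$, given on the generators, is inner. Hence every finitely generated subgroup of $\Out(G)$ has solvable word problem.
\end{corollary}

In Section \ref{sec:negative} we show that a second central extension changes the answer.

\begin{theorem}\label{thm:negative}
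For every $c\geq2$ there are a group $G$, finitely presented in $\V_c$, and an element $g\in G$ such that no algorithm decides whether a given word is conjugate to $g$. The group $G$ is residually finite and has solvable word problem.
\end{theorem}

Together with Noskov's theorem, these results give a complete answer.

\begin{corollary}
The conjugacy problem is solvable in $\V_c$ if and only if $c\leq1$.
\end{corollary}

Theorem \ref{thm:negative} rests on a statement about commutative rings, proved in Section \ref{sec:rings}. For a commutative ring $B$, let $J$ be the kernel of the multiplication map $B\otimes_\Z B\to B$, and put
\[
K_c(B)=\{b\in B\mid b\otimes1-1\otimes b\in J^c\}.
\]
Then $K_1(B)=B$, whereas $K_2(B)$ is the kernel of the universal derivation $d\colon B\to\Omega_{B/\Z}=J/J^2$. This difference explains why the construction starts at $c=2$.

\begin{theorem}\label{thm:ring}
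Let $c\geq2$ and let $\Sigma\subseteq\N$ be non-empty and recursively enumerable. There exist a commutative ring $B$, a finitely generated subgroup $\Gamma\leq B^\times$ which contains $2$ and $3$ and spans $B$ additively, an ideal $\fa$ of $B$, and elements $x_0\in\Gamma$, $f\in B$, such that for all $k\in\N$
\[
x_0^kf\in\fa+K_c(B)\quad\Longleftrightarrow\quad k\in\Sigma .
\]
\end{theorem}

Throughout, $[x,y]=xyx^{-1}y^{-1}$, groups act on the left, and unlabelled tensor products are taken over $\Z$.

\section{Algorithms for modules and Noskov's method}\label{sec:algorithms}

We use two results from effective commutative algebra. For the first see \cite{seidenberg,BCM}.

\begin{theorem}\label{thm:modules}
Let $\Lambda$ be a polynomial or Laurent polynomial ring over $\Z$ in finitely many variables. There are algorithms which, for $\Lambda$-modules given by finite presentations,
\begin{itemize}
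\item[(i)] decide membership in the submodule generated by a given finite set;
\item[(ii)] find generators of the kernel of a given homomorphism;
\item[(iii)] decide membership in the additive subgroup generated by a given finite set.
\end{itemize}
\end{theorem}

Part (iii) is an instance of elimination. To test whether $m\in\Z m_1+\dots+\Z m_s$, one computes the syzygies of $m,m_1,\dots,m_s$ and intersects them with $\Z^{s+1}$ by means of a Gr\"obner basis over $\Z$.

The second result is due to Noskov \cite{noskov}; see also \cite{BCR}.

\begin{theorem}[Noskov's lemma]\label{thm:noskov}
There is an algorithm which, given a finite presentation of a commutative ring and units $u_1,\dots,u_s$ of that ring, finds generators of the group $\{(k_1,\dots,k_s)\in\Z^s\mid u_1^{k_1}\cdots u_s^{k_s}=1\}$.
\end{theorem}

We need it in the following standard form.

\begin{lemma}\label{lem:orbit}
Let $A$ be free abelian of finite rank. Given a finitely presented $\Z A$-module $Y$ and $\eta,\eta'\in Y$, one can decide whether $\eta'$ lies in the $A$-orbit of $\eta$, and one can find generators of the stabiliser of $\eta$ in $A$.
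\end{lemma}

\begin{proof}
Compute a presentation of the ring $\Lambda=\Z A/\Ann(\eta)$. The stabiliser is the kernel of $A\to\Lambda^\times$, which is given by Theorem \ref{thm:noskov}. If $\eta'\notin\Z A\eta$, then $\eta'$ is not in the orbit. Otherwise find $\rho\in\Z A$ with $\rho\eta=\eta'$. For $a\in A$ we have $a\eta=\eta'$ exactly when $a=\rho$ in $\Lambda$. This requires $\rho$ to be a unit of $\Lambda$, which can be tested by Theorem \ref{thm:modules}(i). If it is a unit, apply Theorem \ref{thm:noskov} to $\rho$ and a basis of $A$, and check whether some relation has exponent $1$ at $\rho$.
\end{proof}

The equalities that hold in a group finitely presented in $\V_c$ are recursively enumerable. So if words satisfying finitely many given equalities are known to exist, then an exhaustive search finds them. We use this without further comment.

\section{Conjugacy in centre-by-metabelian groups}\label{sec:positive}

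In this section we prove Theorem \ref{thm:positive}. After conjugacy has been settled modulo $G''$, what remains is a membership question for a subgroup of $(G'')^r$. That subgroup need not be finitely generated, and $G$ acts trivially on it. We will describe it by finite data using a different module structure.

Let $F$ be the free group on $y_1,\dots,y_n$, and put
\[
\Phi=F/[F'',F],\qquad A=F/F',\qquad R=\Z A,\qquad M=F'/F''.
\]
Thus $\Phi$ is free in $\V_1$, and $M$ is an $R$-module under conjugation, generated by the commutators of the $y_j$. Call these generators $e_1,\dots,e_d$. The Magnus embedding $M\hookrightarrow R^n$ is computed by Fox derivatives. With Theorem \ref{thm:modules}, it gives a finite presentation of $M$ and expresses the class of any word of $F'$ in terms of the $e_j$.

\subsection{Admissible subgroups}
Let $T$ be the quotient of $M\otimes M$ by the relations $am\otimes am'=m\otimes m'$ for $a\in A$. We make $T$ an $R$-module by acting \emph{on the first factor only}. Then $T=M\otimes_RM^{-}$, where $M^{-}$ is $M$ with each $a\in A$ acting as $a^{-1}$. So a finite presentation of $T$ can be computed.

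Since $F'$ is free, commutation identifies $F''/[F'',F']$ with the exterior square of $M$. The group $\Phi''=F''/[F'',F]$ is its largest quotient with trivial $A$-action. This gives the familiar description of $\Phi''$, compare \cite{kuzmin}: the homomorphism
\[
\kappa\colon T\to\Phi'',\qquad m\otimes m'\mapsto[m,m'],
\]
is onto, and its kernel is the additive subgroup generated by the elements $m\otimes m$. We also write $\kappa$ for the induced map $T^r\to(\Phi'')^r$.

Call a subgroup of $(\Phi'')^r$ \emph{admissible} if it equals $\kappa(L+E)$, where $L$ is an $R$-submodule of $T^r$ and $E$ is a finitely generated subgroup of $T^r$. To \emph{compute} such a subgroup means to find finitely many module generators of $L$ and group generators of $E$. A sum of finitely many admissible subgroups is admissible.

\begin{lemma}\label{lem:membership}
Membership in a given admissible subgroup of $(\Phi'')^r$ is decidable.
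\end{lemma}

\begin{proof}
Let $\sigma\colon T\to T$ interchange the two factors. The subgroup $(1+\sigma)T$ lies in $\ker\kappa$. Modulo this subgroup, the map $m\mapsto m\otimes m$ is additive and constant on $A$-orbits. Therefore
\[
\ker\kappa=(1+\sigma)T+E_0,\qquad E_0=\sum_{j=1}^d\Z(e_j\otimes e_j).
\]
For $a\in A$ and $\tau\in T$ we have $\sigma(a\tau)=a^{-1}\sigma(\tau)$. Hence $\sigma$ is linear over the polynomial ring
\[
R_0=\Z[y_1+y_1^{-1},\dots,y_n+y_n^{-1}]\subseteq R .
\]
The ring $R$ is a free $R_0$-module, with basis the $2^n$ products of distinct $y_j$. We can therefore compute a finite presentation of the $R_0$-module
\[
T^r\big/\big(L+((1+\sigma)T)^r\big).
\]
Given an element of $(\Phi'')^r$, find a preimage $\tau\in T^r$. The element belongs to $\kappa(L+E)$ if and only if the image of $\tau$ in this $R_0$-module lies in the image of the finitely generated group $E+E_0^r$. Theorem \ref{thm:modules}(iii) decides this.
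\end{proof}

From now on $G=\Phi/N$, where $N$ is the normal closure of given elements $\rho_1,\dots,\rho_k$.

\begin{lemma}\label{lem:relations}
The subgroup $N\cap\Phi''$ is admissible and can be computed. A finite presentation of the $R$-module $G'/G''$ can also be computed.
\end{lemma}

\begin{proof}
Put $N_1=N\cap\Phi'$. The group $[N,\Phi]$ is the normal closure of the elements $[\rho_i,y_j]$, and $N/[N,\Phi]$ is an abelian group generated by the $\rho_i$. So $N_1$ is the normal closure of the $[\rho_i,y_j]$ and of the products $\rho_1^{l_1}\cdots\rho_k^{l_k}$, where $(l_1,\dots,l_k)$ runs over a basis of the lattice of relations between the images of the $\rho_i$ in $A$. Call these normal generators $s_1,\dots,s_p$.

Let $M_N$ be the submodule of $M$ generated by the images of the $s_i$. Then $G'/G''=M/M_N$, which proves the second claim.

The group $[N_1,\Phi']$ is contained in $N\cap\Phi''$. It is the image under $\kappa$ of the submodule of $T$ generated by the elements $s_i\otimes e_j$. The quotient $N_1/[N_1,\Phi']$ is an $R$-module under conjugation, generated by the $s_i$, and there is an exact sequence of $R$-modules
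\[
0\to (N\cap\Phi'')/[N_1,\Phi']\to N_1/[N_1,\Phi']\to M_N\to0 .
\]
Compute generators of the syzygies of $s_1,\dots,s_p$ in $M$. Evaluating them in the middle term gives finitely many module generators of the left-hand term. As $\Phi''$ is central, $A$ acts trivially on that term, so these elements generate it as a group. Thus $N\cap\Phi''$ is generated by $[N_1,\Phi']$ and a computable finite set.
\end{proof}

\subsection{The metabelian quotient}
Fix tuples $\mathbf g=(g_1,\dots,g_r)$ and $\mathbf h=(h_1,\dots,h_r)$ in $G$. We let $\Phi$ act on $G$ by conjugation, and evaluate commutators $[x,g_i]$ with $x\in\Phi$ in $G$. Put
\[
S=\{x\in\Phi\mid [x,g_i]\in G''\text{ for all }i\}.
\]
Define a homomorphism of $R$-modules by
\[
\theta\colon M\to(G'/G'')^r,\qquad \theta(m)=\big((1-g_i)m\big)_{i}.
\]
For $x\in\Phi'$, the tuple $([x,g_i])_i$ represents $\theta(x\Phi'')$. Hence $(S\cap\Phi')/\Phi''=\ker\theta$.

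\begin{lemma}\label{lem:metabelian}
One can decide whether $\mathbf g$ and $\mathbf h$ are simultaneously conjugate in $G/G''$. One can also find $x_1,\dots,x_t\in S$ which, together with $S\cap\Phi'$, generate $S$.
\end{lemma}

\begin{proof}
Identify $(m_i)_i\in(G'/G'')^r$ with the tuple $(m_ig_i)_i$ in $G/G''$. Conjugation by $x\in\Phi$ becomes the affine map
\[
(m_i)_i\mapsto\big(xm_i+[x,g_i]\big)_i .
\]
The subgroup $\Phi'$ acts through the translations by $\theta(M)$. So $A$ acts by affine maps on the set $\coker\theta$ of $\Phi'$-orbits. Equivalently, $Y=\coker\theta\oplus\Z$ is an $R$-module under
\[
y_j(\mathbf m,l)=\big(y_j\mathbf m+l\,([y_j,g_i])_i,\ l\big).
\]
A finite presentation of $Y$ is obtained from one of $\coker\theta$ by adding the generator $\eta=(0,1)$ and the relations $(y_j-1)\eta=([y_j,g_i])_i$.

First test whether all $h_ig_i^{-1}$ lie in $G'$; if not, the tuples are not conjugate. If they do, the tuples are conjugate in $G/G''$ exactly when $((h_ig_i^{-1})_i,1)$ lies in the $A$-orbit of $\eta$. Moreover, the stabiliser of $\eta$ is the image of $S$ in $A$. Apply Lemma \ref{lem:orbit}, and lift generators of the stabiliser to $S$ by a search.
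\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
If $\mathbf g$ and $\mathbf h$ are not conjugate in $G/G''$, we are done. Otherwise we find a conjugator and replace $\mathbf h$ by a conjugate, so that $h_ig_i^{-1}\in G''$ for all $i$. Since $G''$ is central,
\[
\delta\colon S\to(G'')^r,\qquad \delta(x)=([x,g_i])_i,
\]
is a homomorphism. The tuples are conjugate in $G$ if and only if $(h_ig_i^{-1})_i\in\delta(S)$. By Lemma \ref{lem:membership}, it is enough to show that the preimage of $\delta(S)$ in $(\Phi'')^r$ is admissible and can be computed.

Put $M_0=\ker\theta$ and compute module generators $m_1,\dots,m_l$ of it. The map $\delta$ kills $\Phi''$, so it induces an additive map $\delta_0\colon M_0\to(G'')^r$. Regarding the $g_i$ as words, set $d_{ij}=[y_j^{-1},g_i]\in F'$. Then $y_j^{-1}g_iy_j=d_{ij}g_i$. If $x\in S\cap\Phi'$, then $y_jxy_j^{-1}\in S$ too, because $M_0$ is a submodule. The commutator $[y_jxy_j^{-1},g_i]$ is therefore central in $G$. Conjugating it by $y_j^{-1}$ gives
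\[
[y_jxy_j^{-1},g_i]=[x,d_{ij}g_i]=[x,d_{ij}]\,[x,g_i].
\]
Consequently, for $m\in M_0$, the element $\delta_0((y_j-1)m)$ is the image in $(G'')^r$ of
\[
(m\otimes d_{1j},\dots,m\otimes d_{rj})\in T^r .
\]
This tuple depends $R$-linearly on $m$. As $m$ runs over $M_0$, it runs over a submodule $L_j\leq T^r$, generated by the values at $m_1,\dots,m_l$. Finally,
\[
M_0=\sum_{j=1}^n(y_j-1)M_0+\Z m_1+\dots+\Z m_l .
\]
So the preimage of $\delta(S)$ is generated by $(N\cap\Phi'')^r$, by $\kappa(L_1+\dots+L_n)$, and by lifts of $\delta_0(m_1),\dots,\delta_0(m_l),\delta(x_1),\dots,\delta(x_t)$. Lemmas \ref{lem:relations} and \ref{lem:metabelian} show that this subgroup is admissible and can be computed.
\end{proof}

\section{Elements with vanishing differential}\label{sec:rings}

We now prove Theorem \ref{thm:ring}. Fix $c\geq2$ and a non-empty recursively enumerable set $\Sigma\subseteq\N$. We first encode $\Sigma$ in a sum of modules over different subrings of a Laurent polynomial ring. We then realise these subrings inside $K_c(B)$.

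\subsection{Sums of modules over subrings}
The next lemma uses the well-known translation of Diophantine equations into linear differential equations by Euler operators; compare \cite{DL}.

\begin{lemma}\label{lem:sums}
There exist a Laurent polynomial ring $D$ over $\Z[1/6]$ in a finite set $X$ of variables, subsets $X_1,\dots,X_m\subseteq X$, a variable $x_0\in X$, and elements $n_1,\dots,n_m,e$ of a $D$-module $\mathcal N$, such that for all $k\in\N$
\[
x_0^ke\in D_1n_1+\dots+D_mn_m\quad\Longleftrightarrow\quad k\in\Sigma .
\]
Here $D_j\subseteq D$ is the ring of Laurent polynomials over $\Z[1/6]$ in $X_j$.
\end{lemma}

\begin{proof}
By Matiyasevich's theorem \cite{mat}, there is a polynomial $p=\sum_{|\mu|\leq d}p_\mu t^\mu\in\Z[t_0,\dots,t_n]$ such that $k\in\N$ belongs to $\Sigma$ exactly when $p(k,t_1,\dots,t_n)$ has a zero in $\Z^n$.

Let $X=\{x_0,\dots,x_n,x_0',\dots,x_n'\}$. Let $D_x$ and $D_{x'}$ be the Laurent subrings of $D$ in the unprimed and the primed variables. Put $\xi_i=x_i'x_i^{-1}-1$ and $\vartheta_i=x_i\,\partial/\partial x_i$, and consider the ideals
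\[
\mathfrak d=(\xi_0,\dots,\xi_n),\qquad \mathfrak e=(x_1-1,\dots,x_n-1)
\]
of $D$. The ring $D/\mathfrak d^2$ is a free $D_x$-module with basis $1,\xi_0,\dots,\xi_n$, and for $u\in D_x$ we have
\begin{equation}\label{eq:taylor}
u(x')\equiv u+\sum_i(\vartheta_iu)\,\xi_i\pmod{\mathfrak d^2}.
\end{equation}

Let $\mathbf 1_i$ denote the $i$-th unit multi-index. Consider the following system in unknowns $u_\mu\in D_x$ for $|\mu|\leq d$, and $u'_\mu\in D_{x'}$ for $|\mu|<d$:
\begin{align}
u'_\mu-u_\mu-\sum_iu_{\mu+\mathbf 1_i}\,\xi_i&=0&&\text{in }D/\mathfrak d^2,\quad|\mu|<d,\label{eq:one}\\
\sum_\mu p_\mu u_\mu&=0&&\text{in }D,\label{eq:two}\\
u_0&=x_0^k&&\text{in }D/\mathfrak e.\label{eq:three}
\end{align}
Let $\mathcal N$ be the direct sum of the modules in which these equations are read. Let $n_1,\dots,n_m$ be the coefficient vectors of the unknowns, with $D_j=D_x$ or $D_j=D_{x'}$ as appropriate, and let $e$ be the element $1$ of the last summand. The system is solvable if and only if $x_0^ke\in\sum_jD_jn_j$.

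By \eqref{eq:taylor}, the equations \eqref{eq:one} hold exactly when $u'_\mu=u_\mu(x')$ and $u_\mu=\vartheta^\mu u_0$ for all relevant $\mu$. Equation \eqref{eq:two} then reads $p(\vartheta)u_0=0$. Since $p(\vartheta)x^\nu=p(\nu)x^\nu$ for $\nu\in\Z^{n+1}$, it says that every exponent vector occurring in $u_0$ is a zero of $p$. By \eqref{eq:three}, one of these vectors has $\nu_0=k$, so $k\in\Sigma$. Conversely, if $\nu$ is an integer zero of $p$ with $\nu_0=k$, then $u_0=x^\nu$ yields a solution.
\end{proof}

\subsection{A polynomial outside the ideal of its derivatives}
A polynomial without constant term need not lie in the ideal generated by its partial derivatives. This phenomenon underlies Reiffen's counterexample to the Poincar\'e lemma on singular spaces \cite{reiffen}. We need an explicit version that handles all derivatives of order less than $c$. For $\alpha=(\alpha_1,\alpha_2)\in\N^2$, write
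\[
\Delta^\alpha=\frac1{\alpha_1!\,\alpha_2!}\,\frac{\partial^{|\alpha|}}{\partial a^{\alpha_1}\partial b^{\alpha_2}}\colon\ \Z[a,b]\to\Z[a,b].
\]

\begin{lemma}\label{lem:phi}
There are a polynomial $\varphi\in a^c\Z[a,b]$ and an additive map $\lambda\colon\Z[a,b]\to\Z$, vanishing on all but finitely many monomials, such that for every monomial $\omega$ and every $\alpha$ with $|\alpha|<c$
\[
\lambda(\omega\,\Delta^\alpha\varphi)=\begin{cases}1&\text{if }\omega=1\text{ and }\alpha=0,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
For $s=(s_1,s_2)$, write $\mathbf a^s=a^{s_1}b^{s_2}$ and $\binom s\alpha=\binom{s_1}{\alpha_1}\binom{s_2}{\alpha_2}$. Put $h=2c$ and
\[
s(i)=\big(ci,\ ci(2h-i)\big).
\]
The Lagrange basis polynomials for the consecutive nodes $h,\dots,2h$ take integer values at integers. So there are integers $\ell_h,\dots,\ell_{2h}$ such that $\sum_i\ell_iP(i)=P(0)$ for every rational polynomial $P$ of degree at most $h$. Define
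\[
\varphi=\sum_{i=h}^{2h}\mathbf a^{s(i)},\qquad \lambda(\mathbf a^{s(i)})=\ell_i\quad(h\leq i\leq 2h),
\]
and let $\lambda$ vanish on all other monomials.

As $i$ increases from $h$ to $2h$, each step raises the first coordinate of $s(i)$ by $c$ and lowers the second by at least $c$. Hence, for $\nu\in\N^2$ and $|\alpha|<c$, an equality $\nu+s(i)-\alpha=s(i')$ forces $i=i'$ and $\nu=\alpha$. Since $\Delta^\alpha\mathbf a^s=\binom s\alpha\mathbf a^{s-\alpha}$, it follows that $\lambda(\mathbf a^\nu\Delta^\alpha\varphi)=0$ unless $\nu=\alpha$. For $\nu=\alpha$, the function $i\mapsto\binom{s(i)}\alpha$ is a polynomial of degree at most $2|\alpha|\leq h$. Therefore
\[
\lambda(\mathbf a^\alpha\Delta^\alpha\varphi)=\sum_{i=h}^{2h}\ell_i\binom{s(i)}\alpha=\binom{(0,0)}\alpha ,
\]
which is $1$ if $\alpha=0$ and $0$ otherwise.
\end{proof}

\subsection{The ring $B$}
Keep the notation of Lemmas \ref{lem:sums} and \ref{lem:phi}. For every pair $\pi=(j,z)$ with $1\leq j\leq m$ and $z\in X_j\cup\{1\}$, introduce two variables $a_\pi,b_\pi$. Let $\widetilde B$ be the polynomial ring over $D$ in all of them. Put $\varphi_\pi=\varphi(a_\pi,b_\pi)$ and $\varphi_j=\varphi_{(j,1)}$. Choose an integer $\ell$ larger than every exponent occurring in $\varphi$. Let $\fb$ be the ideal of $\widetilde B$ generated by all the elements
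\[
(\Delta^\alpha\varphi)(a_\pi,b_\pi)\quad(1\leq|\alpha|<c),\qquad \varphi_{(j,z)}-z\varphi_j\quad(z\in X_j),\qquad a_\pi^\ell,\qquad b_\pi^\ell .
\]
We define $B=\widetilde B/\fb$.

Let $\lambda_\pi\colon\widetilde B\to D$ be the $D$-linear map which agrees with $\lambda$ on monomials in $a_\pi,b_\pi$, and vanishes on all other monomials in the new variables. Set
\[
\Lambda_j=\sum_{z\in X_j\cup\{1\}}z\,\lambda_{(j,z)} .
\]
For $|\alpha|<c$, every monomial of $(\Delta^\alpha\varphi)(a_\pi,b_\pi)$ involves $a_\pi$. So $\lambda_{\pi'}$ kills all multiples of this polynomial when $\pi'\neq\pi$. Together with Lemma \ref{lem:phi}, this shows that for every monomial $\omega$ in the new variables
\begin{equation}\label{eq:Lambda}
\Lambda_j(\omega\,\varphi_{(j',z)})=\begin{cases}z&\text{if }\omega=1\text{ and }j'=j,\\0&\text{otherwise.}\end{cases}
\end{equation}
It also shows that $\Lambda_j$ kills all multiples of the generators of $\fb$ of the first kind. The multiples of the other generators are killed by \eqref{eq:Lambda} and the choice of $\ell$. Thus $\Lambda_j(\fb)=0$, and we obtain $D$-linear maps $\Lambda_j\colon B\to D$.

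\begin{lemma}\label{lem:constants}
For every $j$ we have $D_j\varphi_j\subseteq K_c(B)$ and $\Lambda_j(K_c(B))\subseteq D_j$.
\end{lemma}

\begin{proof}
Put $P=(B\otimes B)/J^c$. Taylor's formula gives
\[
1\otimes\varphi_\pi=\sum_\alpha\big((\Delta^\alpha\varphi)(a_\pi,b_\pi)\otimes1\big)(1\otimes a_\pi-a_\pi\otimes1)^{\alpha_1}(1\otimes b_\pi-b_\pi\otimes1)^{\alpha_2}.
\]
The terms with $1\leq|\alpha|<c$ vanish by the definition of $\fb$, and those with $|\alpha|\geq c$ lie in $J^c$. So $\varphi_\pi\in K_c(B)$ for all $\pi$.

Let $\psi\in P$ be the common image of $\varphi_j\otimes1$ and $1\otimes\varphi_j$. For $z\in X_j$ we have $z\varphi_j=\varphi_{(j,z)}\in K_c(B)$, which means that $(z\otimes1)\psi=(1\otimes z)\psi$. The two ring homomorphisms $D_j\to P/\Ann(\psi)$ given by $u\mapsto u\otimes1$ and $u\mapsto1\otimes u$ thus agree on $X_j$, and hence are equal. This says that $u\varphi_j\in K_c(B)$ for every $u\in D_j$.

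For the second claim, take $z\in X\setminus X_j$, and let $\partial=\partial/\partial z$ act on $\widetilde B$. It commutes with $\Lambda_j$, because the coefficients defining $\Lambda_j$ do not involve $z$. Consider the biadditive map
\[
\beta\colon\widetilde B\times\widetilde B\to D,\qquad\beta(u,v)=\Lambda_j(u\,\partial v)=\partial\Lambda_j(uv)-\Lambda_j(v\,\partial u).
\]
The first expression vanishes for $u\in\fb$, and the second for $v\in\fb$. So $\beta$ induces an additive map $B\otimes B\to D$.

The ideal $J^2$ is additively spanned by the products
\[
(u\otimes v)(w\otimes1-1\otimes w)(w'\otimes1-1\otimes w').
\]
The map $\beta$ vanishes on each of them, since the Leibniz rule gives
\[
ww'\,\partial v-w\,\partial(vw')-w'\,\partial(vw)+\partial(vww')=0 .
\]
If $v\in K_c(B)$, then $1\otimes v-v\otimes1\in J^c\subseteq J^2$. Applying $\beta$ yields $\partial\Lambda_j(v)=0$. As $D$ has characteristic zero, $\Lambda_j(v)$ does not involve $z$. This holds for all $z\in X\setminus X_j$, so $\Lambda_j(v)\in D_j$.
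\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
The elements $a_\pi,b_\pi$ are nilpotent in $B$. Let $\Gamma\leq B^\times$ be generated by $2$, $3$, the set $X$, and all $1+a_\pi$ and $1+b_\pi$. Then $\Gamma$ spans $B$.

Since $\Sigma$ is non-empty and $x_0$ is a unit, Lemma \ref{lem:sums} shows that $e=\sum_jf_jn_j$ for some $f_j\in D$. Put $f=\sum_jf_j\varphi_j$. Let $\fa$ be the ideal of $B$ generated by the elements $\sum_ju_j\varphi_j$ with $u_j\in D$ and $\sum_ju_jn_j=0$.

Suppose that $k\in\Sigma$. Then $x_0^ke=\sum_ju_jn_j$ with $u_j\in D_j$. Hence $x_0^kf-\sum_ju_j\varphi_j\in\fa$, while $\sum_ju_j\varphi_j\in K_c(B)$ by Lemma \ref{lem:constants}.

For the converse, consider the $D$-linear map $\Psi\colon B\to\mathcal N$ given by $\Psi(v)=\sum_j\Lambda_j(v)n_j$. By \eqref{eq:Lambda} we have $\Psi(\fa)=0$ and $\Psi(f)=e$. Lemma \ref{lem:constants} gives $\Psi(K_c(B))\subseteq\sum_jD_jn_j$. So $x_0^kf\in\fa+K_c(B)$ implies $x_0^ke\in\sum_jD_jn_j$, and therefore $k\in\Sigma$.
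\end{proof}

\section{Groups with unsolvable conjugacy problem}\label{sec:negative}

Fix $c\geq2$ and a recursively enumerable, non-recursive set $\Sigma\subseteq\N$. Let $B,\Gamma,\fa,x_0,f$ be given by Theorem \ref{thm:ring}, and put $P=(B\otimes B)/J^c$.

\subsection{The construction}
Let $Q=\Gamma\times\langle q\rangle$, where $q$ has infinite order. We define two $\Z Q$-modules.
\begin{itemize}
\item Let $U=B[\varepsilon]/(\varepsilon^2,\varepsilon\fa)=B\oplus\varepsilon(B/\fa)$. An element $\gamma\in\Gamma$ acts by multiplication by $\gamma$, and $q$ acts by multiplication by $1+\varepsilon$.
\item Let $V=B$. An element $\gamma\in\Gamma$ acts by multiplication by $\gamma^{-1}$, and $q$ acts trivially.
\end{itemize}
Each of these modules is generated by $1$. Let $Q$ act diagonally on $U\otimes V$, let $I$ be the augmentation ideal of $\Z Q$, and put
\[
W=(U\otimes V)/I^c(U\otimes V).
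\]
The group $Q$ acts on the ring $U\otimes V$ through multiplication by units, so $W$ is a finitely generated commutative ring.

Since $\Gamma$ spans $B$, the elements $\gamma\otimes\gamma^{-1}-1$ with $\gamma\in\Gamma$ generate the ideal $J$. It follows that the inclusion $B\to U$ and the map $U\to B$ that kills $\varepsilon$ induce homomorphisms
\begin{equation}\label{eq:PW}
P\longrightarrow W\longrightarrow P
\end{equation}
whose composite is the identity.

Let $H=U\times V\times W$, with multiplication
\[
(u,v,w)(u',v',w')=(u+u',\ v+v',\ w+w'+u\otimes v').
\]
We regard $W$ as a central subgroup of $H$. Then
\begin{equation}\label{eq:commutator}
[(u,v,w),(u',v',w')]=u\otimes v'-u'\otimes v .
\end{equation}
The group $Q$ acts on $H$ coordinatewise, and we set $G=H\rtimes Q$. It is generated by $Q$ and the two elements $s=(1,0,0)$ and $t=(0,1,0)$.

\begin{lemma}\label{lem:presentation}
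The group $G$ is finitely presented in $\V_c$.
\end{lemma}

\begin{proof}
We have $G''\leq H'=W$. As $H$ centralises $W$ and $I^cW=0$, we also have $W\leq Z_c(G)$. Thus $G\in\V_c$.

Write $\alpha,\beta\in Q$ for the units $2,3\in\Gamma$. Let $\widetilde G$ be the group presented in $\V_c$ by the generators of $Q$ together with $s,t$, and the following finite set of relations:
\begin{itemize}
\item[(a)] the relations of a finite presentation of $Q$;
\item[(b)] $\alpha s\alpha^{-1}=s^2$, $\beta s\beta^{-1}=s^3$, $\alpha^{-1}t\alpha=t^2$ and $\beta^{-1}t\beta=t^3$;
\item[(c)] $\prod_\gamma(\gamma s\gamma^{-1})^{k_\gamma}=1$, with the factors in some fixed order, for each $\sum_\gamma k_\gamma\gamma$ in a finite generating set of the ideal $\Ann_{\Z Q}(U)$, and the analogous relations for $t$ and $V$.
\end{itemize}
These relations hold in $G$, so there is an epimorphism $\widetilde G\to G$. By (a), it maps the subgroup generated by the generators of $Q$ isomorphically onto $Q$.

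Let $\widetilde U$ and $\widetilde V$ be the subgroups of $\widetilde G$ generated by the $Q$-conjugates of $s$ and of $t$ respectively. Then $\widetilde H=\langle\widetilde U,\widetilde V\rangle$ is normal, and $\widetilde G=\widetilde HQ$. By (b), $s=[\alpha,s]$ and $t=[\alpha^{-1},t]$. Hence $\widetilde H$ lies in every term of the lower central series of $\widetilde G$. In any group the $c$-th term of that series centralises $Z_c$. Since $\widetilde H'\leq\widetilde G''\leq Z_c(\widetilde G)$, the subgroup $\widetilde H'$ is central in $\widetilde H$.

Conjugation by $\alpha$ squares each $Q$-conjugate of $s$. It therefore acts on the abelian group $\widetilde U'$ as multiplication by $4$. Likewise $\beta$ acts on it as multiplication by $9$. As $\widetilde U'\leq Z_c(\widetilde G)$, this group is annihilated by $(\alpha-1)^c$ and $(\beta-1)^c$, that is, by $3^c$ and $8^c$. So $\widetilde U$ is abelian. By (c) it is a quotient of the module $U$, and hence it maps isomorphically onto $U$. The same argument, with $\alpha^{-1}$ and $\beta^{-1}$, shows that $\widetilde V$ maps isomorphically onto $V$.

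Commutation now defines a $Q$-equivariant surjection $U\otimes V\to\widetilde H'$. It factors through $W$, because $\widetilde H'\leq Z_c(\widetilde G)$. The composite $W\to\widetilde H'\to W$ is the identity by \eqref{eq:commutator}, so $\widetilde H'$ maps isomorphically onto $W$. Finally, $\widetilde G=\widetilde H'\widetilde V\widetilde UQ$, and the corresponding factorisation of an element of $G$ is unique. Thus $\widetilde G\to G$ is injective.
\end{proof}

\begin{lemma}\label{lem:rf}
The group $G$ is residually finite and has solvable word problem.
\end{lemma}

\begin{proof}
A word in the generators can be rewritten effectively as $(u,v,w)\gamma$ with $\gamma\in Q$. Equality is decidable in $Q$, and in the finitely generated commutative rings $U,V,W$ by Theorem \ref{thm:modules}(i). This solves the word problem.

For $\gamma\in Q$, let $\gamma_U\in U$ and $\gamma_V\in V$ be the units by which it acts. The assignment
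\[
(u,v,w)\mapsto\begin{pmatrix}1&u\otimes1&w\\0&1&1\otimes v\\0&0&1\end{pmatrix},\qquad
\gamma\mapsto\begin{pmatrix}\gamma_U\otimes\gamma_V&0&0\\0&1\otimes\gamma_V&0\\0&0&1\end{pmatrix}
\]
defines a homomorphism $G\to\GL_3(W)$ that is injective on $W$. So $G$ embeds in $(G/W)\times\GL_3(W)$. The first factor is finitely generated and metabelian, hence residually finite \cite{hall59}. The second is residually finite because finitely generated commutative rings are.
\end{proof}

\subsection{A non-recursive conjugacy class}
Put $g=(1,1,0)\,q\in G$. For $b\in B$, put $w_b=b\otimes1-1\otimes b\in W$.

\begin{proposition}\label{prop:conjugacy}
The element $w_bg$ is conjugate to $g$ in $G$ if and only if $b\in\fa+K_c(B)$.
\end{proposition}

\begin{proof}
Suppose that $b-u\in K_c(B)$ for some $u\in\fa$. The first map of \eqref{eq:PW} shows that $w_b=w_u$. Since $\varepsilon u=0$, the element $x=(u,u,0)$ commutes with $q$. By \eqref{eq:commutator},
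\[
xgx^{-1}=[x,(1,1,0)]\,g=w_ug=w_bg .
\]

Conversely, suppose that $xgx^{-1}=w_bg$. Let $\gamma q^i$, with $\gamma\in\Gamma$, be the image of $x$ in $Q$. The images of $x$ and $g$ commute in the quotient $V\rtimes Q$. As $q$ acts trivially on $V$, this means that $\gamma$ fixes $1\in V$, so $\gamma=1$. After replacing $x$ by $xg^{-i}$ we may assume that $x=(u,v,w)\in H$.

The images of $x$ and $g$ also commute in the quotient $U\rtimes Q$, which gives $\varepsilon u=(q-1)u=0$. Hence the component $u_0\in B$ of $u$ lies in $\fa$.

Give $B\times B\times P$ the same multiplication law as $H$. Killing $\varepsilon$ and $q$, and using the second map of \eqref{eq:PW}, defines a homomorphism $H\rtimes\langle q\rangle\to B\times B\times P$. Applying it to the equation $[x,g]=w_b$, we obtain
\[
u_0\otimes1-1\otimes v=b\otimes1-1\otimes b\quad\text{in }P .
\]
The multiplication map $P\to B$ shows that $v=u_0$. Therefore $(b-u_0)\otimes1=1\otimes(b-u_0)$ in $P$, that is, $b-u_0\in K_c(B)$.
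\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
In view of Lemmas \ref{lem:presentation} and \ref{lem:rf}, it remains to show that the conjugacy class of $g$ is not recursive. Fix words for $x_0\in Q$, for $s_f=(f,0,0)$ and for $t_f=(0,f,0)$. By \eqref{eq:commutator},
\[
w_{x_0^kf}\,g=[x_0^ks_fx_0^{-k},\,t]\ [s,\,x_0^{-k}t_fx_0^k]^{-1}\,g ,
\]
so a word for this element can be computed from $k$. By Proposition \ref{prop:conjugacy} and Theorem \ref{thm:ring}, it is conjugate to $g$ exactly when $k\in\Sigma$. Since $\Sigma$ is not recursive, the theorem follows.
\end{proof}

\section{Open questions}

Characteristic zero is essential in Lemmas \ref{lem:sums} and \ref{lem:constants}. In characteristic $p$ a derivation is linear over the subring of $p$-th powers, and our encoding breaks down.

\begin{question}
Let $G$ be finitely presented in $\V_c$, where $c\geq2$, and suppose that $G'$ has finite exponent. Is the conjugacy problem of $G$ solvable?
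\end{question}

For $c=2$, Theorem \ref{thm:ring} shows that membership in the subgroup $d\fa$ of $\Omega_{B/\Z}$ can be undecidable. We do not know whether a proper ideal is needed.

\begin{question}
Is there a finitely generated commutative ring $B$ for which no algorithm decides whether a given element of $\Omega_{B/\Z}$ lies in $dB$?
\end{question}

\end{document}
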